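\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,a4wide,booktabs,tabularx,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\DDCC}{\textsc{DDConC}}
\newcommand{\DDSC}{\textsc{DDSeqC}}
\newcommand{\DA}{\textsc{DDA}}
\newcommand{\problemdef}[3]{\par\medskip\noindent
\begin{tabularx}{\textwidth}{@{}lX@{}}
\multicolumn{2}{@{}l}{\textsc{#1}}\\
\textbf{Input:}&#2\\ \textbf{Question:}&#3
\end{tabularx}\par\medskip}

\title{Degree Sequence Completion in Sparse Directed Graphs:\\ From Maximum Degree to Degeneracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Inserting few arcs into a digraph so that every vertex gets a degree from a given list is NP-hard. It is known to be fixed-parameter tractable for the maximum degree~$r$ of the resulting digraph. We show that tractability needs no bound on degrees: it suffices that the resulting digraph is sparse. If some solution yields a digraph of degeneracy less than~$d$, then a solution that is at least as good can be found in $n^{O(d)}$ time, even with arbitrary costs on the degrees. With randomization, the same bound holds for completion to a prescribed degree sequence. The reason is that, for sparse solutions, the exponentially many cut conditions of the underlying flow problem can be replaced by $O(d)$ linear inequalities on choices made at single vertices.

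As consequences we obtain running time $2^{O(r\log r)}+n^{O(1)}$ and, on inputs of bounded degree, an algorithm that is subexponential in the number of inserted arcs. The exponents $O(d)$ and $O(r\log r)$ are optimal under the Exponential Time Hypothesis, and the problem is W[1]-hard for~$d$.
\end{abstract}

\section{Introduction}

Many directed networks, such as those formed by citations, links, or followers, are sparse and yet contain vertices of very large degree. We study how to add arcs to such a network in order to meet constraints on its degrees. Bredereck, Froese, Koseler, Millani, Nichterlein, and Niedermeier~\cite{BFK} considered three problems of this kind. In \textsc{Digraph Degree Constraint Completion} (\DDCC), each vertex has its own list of allowed pairs of in- and outdegree. In \textsc{Digraph Degree Sequence Completion} (\DDSC), the multiset of these pairs is prescribed. In \textsc{Digraph Degree Anonymity} (\DA), each pair that occurs has to occur at least $k$~times. All three are NP-hard special cases of the following problem.

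\problemdef{Digraph Degree Constraint Sequence Completion}
{A digraph $D=(V,A)$, an integer $s\ge 0$, lists $\tau(v)\subseteq\{0,\dots,r\}^2$ for $v\in V$, and a property $\Pi$ of degree sequences.}
{Is there a set $S$ of at most $s$ new arcs such that $\deg_{D+S}(v)\in\tau(v)$ for all $v\in V$ and the degree sequence of $D+S$ has property~$\Pi$?}

Bredereck et al.\ proved that the three problems are fixed-parameter tractable for the maximum degree of $D+S$. Their method is a win-win argument. A large solution can be found by ignoring the digraph and solving a problem on numbers, and a small solution can be found by search. Both halves depend on the degree bound, so a single hub suffices to make the guarantees void.

We replace the maximum degree by the \emph{degeneracy} of $D+S$. This parameter is bounded for forests, planar graphs, all classes excluding a minor, and all classes of bounded expansion. It is also at most twice the $h$-index (here, the least $h$ such that at most $h$ vertices have in- or outdegree above~$h$), which in turn is at most the maximum degree.

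One has to ask for sparsity of both $D$ and~$S$. If only $D$ is sparse, then \DDCC{} is NP-hard already for inputs of maximum in- and outdegree three~\cite{BFK}. If only $S$ is sparse, then it is NP-hard already when every solution is a forest of stars (see Section~\ref{sec:ddcc}). Our main result says that the two conditions together make the problem polynomial-time solvable.

\subsection{Related Work}

The work closest to ours is~\cite{BFK}, whose flow network we use. Its win-win strategy goes back to a heuristic of Liu and Terzi~\cite{LT}. For undirected graphs it was made rigorous by Hartung et al.~\cite{HNNS} and turned into a framework by Froese et al.~\cite{FNN}. Further parameterized results for undirected graphs are due to Mathieson and Szeider~\cite{MS} and to Golovach and Mertzios~\cite{GM}. The fixed-parameter algorithms for completion in these papers bound the degrees or the number of modifications. Hartung et al.\ also considered the $h$-index of the input graph and found undirected degree anonymization to be NP-hard when it equals three.

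\DDCC{} can be read as a general factor problem in the complement of~$D$. Undirected general factors can be found in polynomial time when no list has a gap of length two or more~\cite{Cor}, also with weights~\cite{DP,Kob}. For arbitrary lists, there are algorithms when the graph of \emph{available} edges has bounded treewidth~\cite{Onn}, and Gutin et al.~\cite{GKSSY} studied bipartite graphs with one small side. Our situation is the opposite one: the lists are arbitrary and almost all arcs are available.

\subsection{Our Results}

In Section~\ref{sec:framework} we reduce the search for a sparse solution to $n^{O(d)}$ instances of a number problem with $O(d)$ linear constraints (Theorem~\ref{thm:framework}). The reduction does not depend on $\tau$ or~$\Pi$. In Section~\ref{sec:ddcc} we derive our main result, the $n^{O(d)}$-time algorithm for \DDCC, together with improved bounds for the parameters of~\cite{BFK} and matching lower bounds. Sections~\ref{sec:ddsc} and~\ref{sec:dda} treat \DDSC{} and \DA. Table~\ref{tab} lists the results.

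The guarantee is of the following kind. The algorithms accept only genuine solutions, and they do at least as well as the best sparse solution. The solution they find need not be sparse itself. For \DA{} we need a second parameter, and we do not settle the question from~\cite{BFK} whether its number problem is polynomial-time solvable.

\begin{table}[t]
\centering
\caption{Overview. Some solution is assumed to yield degeneracy less than~$d$ and, for \DA, at most $p$ distinct degrees. The input digraph has degeneracy~$\delta$ and maximum in- or outdegree~$\Delta_D$. The bounds without $d$ need no assumption on solutions.}
\label{tab}
\medskip
\begin{tabular}{lll}
\toprule
Problem & Result & Reference\\
\midrule
\DDCC & $n^{O(d)}$ time, with degree costs & Theorem~\ref{thm:main}\\
 & $2^{O(r\log r)}+n^{O(1)}$ time & Corollary~\ref{cor}\\
 & $(s+\Delta_D)^{O(\delta+\sqrt s)}+n^{O(1)}$ time & Corollary~\ref{cor}\\
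 & all three exponents optimal under ETH & Theorem~\ref{thm:eth}\\
 & W[1]-hard for $d$ & Theorem~\ref{thm:w1}\\
\midrule
\DDSC & $n^{O(d)}$ time, randomized & Theorem~\ref{thm:ddsc}\\
\midrule
\DA & $n^{O(d+p)}$ time & Theorem~\ref{thm:dda}\\
\bottomrule
\end{tabular}
\end{table}

\section{Preliminaries}

\paragraph{Notation.}
Digraphs have no loops and no parallel arcs. The input digraph $D=(V,A)$ has $n\ge2$ vertices and $m$ arcs. The \emph{degree} of $v$ is the pair $\deg_D(v)=(\deg^-_D(v),\deg^+_D(v))$ of its in- and outdegree. We use $\deg_R^-$ and $\deg_R^+$ in the same way for any set $R\subseteq V\times V$, and we put $R[X,Y]:=R\cap(X\times Y)$. For $z\in\mathbb Z^V$ we write $z(X):=\sum_{v\in X}z_v$, and $(a)_+:=\max\{a,0\}$. The set
\[F:=A\cup\{(v,v)\mid v\in V\}\]
consists of the pairs that cannot be inserted.

A \emph{demand} is a pair $(x,y)$ of vectors in $\{0,\dots,n-1\}^V$. It is \emph{balanced} if $x(V)=y(V)$. A set $S\subseteq V^2\setminus F$ \emph{realizes} it if $\deg_S^-(v)=x_v$ and $\deg_S^+(v)=y_v$ for all~$v$.

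\paragraph{Degeneracy.}
The \emph{degeneracy} of a digraph is the least $\delta$ for which the vertices can be ordered so that each is adjacent, in either direction, to at most $\delta$ later vertices. Equivalently, every nonempty subgraph of the underlying simple graph has a vertex of degree at most~$\delta$. Such an order can be computed in polynomial time. We call $S\subseteq V^2\setminus F$ \emph{$d$-sparse} if $D+S$ has degeneracy less than~$d$.

Throughout, $1\le d\le n$. We assume that $D$ has degeneracy less than~$d$, since otherwise no set is $d$-sparse. We number the vertices $1,\dots,n$ along a corresponding order, and we let $L(v)$ consist of $v$ and its later neighbors in~$D$. Then
\begin{equation}\label{eq:L}
|L(v)|\le d,\qquad\text{and}\qquad (v,u)\in F\ \text{ implies }\ u\in L(v)\text{ or }v\in L(u).
\end{equation}

\begin{lemma}\label{lem:sparse}
If $S$ is $d$-sparse, in particular if $S=\emptyset$, then $|(F\cup S)[X,Y]|\le d(|X|+|Y|)$ for all $X,Y\subseteq V$.
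\end{lemma}
\begin{proof}
Take a degeneracy order of $D+S$. Charge $(v,u)$ to $v\in X$ if $u=v$ or $u$ comes after~$v$, and to $u\in Y$ otherwise. Each element of $X$ and each element of $Y$ is charged at most $d$ times in that role.
\end{proof}

\paragraph{Parameterized Algorithmics.}
A problem is \emph{fixed-parameter tractable} for a parameter $d$ if it can be solved in $f(d)\cdot n^{O(1)}$ time. W[1]-hardness rules this out unless $\mathrm{FPT}=\mathrm{W}[1]$. We use the Exponential Time Hypothesis (ETH) only through the following consequence: \textsc{3-Coloring} on $N$-vertex graphs of maximum degree four cannot be solved in $2^{o(N)}$ time~\cite{IPZ,CFG}.

\section{The Framework}\label{sec:framework}

Whether $D+S$ meets the constraints $\tau$ and $\Pi$ depends only on the demand that $S$ realizes. We therefore search for a demand, and we need a way to guarantee that it is realizable while choosing it one vertex at a time. The exact criterion is classical~\cite{Gale}, but it has one inequality for each pair of vertex sets.

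\begin{lemma}\label{lem:cut}
A balanced demand $(x,y)$ is realizable if and only if, for all $X,Y\subseteq V$,
\begin{equation}\label{eq:cut}
y(X)+x(Y)\le x(V)+|(X\times Y)\setminus F|.
\end{equation}
If it is, then a realization can be computed in polynomial time.
\end{lemma}
\begin{proof}
Take the network from~\cite{BFK}. The source is joined to a node $v^+$ with capacity~$y_v$, a node $u^-$ is joined to the sink with capacity~$x_u$, and $v^+$ is joined to $u^-$ with capacity one whenever $(v,u)\notin F$. Realizations correspond to integral flows of value~$x(V)$. Consider the cut whose source side contains the nodes $v^+$ with $v\in X$ and the nodes $u^-$ with $u\notin Y$. Its capacity is $y(V\setminus X)+x(V\setminus Y)+|(X\times Y)\setminus F|$, and this is at least $x(V)$ exactly if \eqref{eq:cut} holds.
\end{proof}

From now on let
\[\ell:=4d.\]
We split the inequalities~\eqref{eq:cut} into two groups. Those in which both $X$ and $Y$ have more than $\ell$ elements follow from one inequality (Section~\ref{sec:large}). For the others we introduce certificates (Section~\ref{sec:small}). Section~\ref{sec:number} turns both into a number problem.

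\subsection{Cuts with two large sides}\label{sec:large}

The inequality in question is
\begin{equation}\label{eq:one}
\sum_{v\in V}\bigl((x_v-d)_++(y_v-d)_+\bigr)\le x(V).
\end{equation}

\begin{lemma}\label{lem:large}
The demand of every $d$-sparse set satisfies~\eqref{eq:one}. Every balanced demand with~\eqref{eq:one} satisfies \eqref{eq:cut} whenever $|X|,|Y|\ge\ell$.
\end{lemma}
\begin{proof}
Let a $d$-sparse set $S$ realize $(x,y)$, and put $X:=\{v\mid y_v>d\}$ and $Y:=\{u\mid x_u>d\}$. In $y(X)+x(Y)$, only the arcs of $S[X,Y]$ are counted twice. By Lemma~\ref{lem:sparse}, we get $y(X)+x(Y)\le x(V)+d(|X|+|Y|)$, which is~\eqref{eq:one}.

Now assume \eqref{eq:one} and let $|X|,|Y|\ge4d$ be arbitrary. By~\eqref{eq:one}, we have $y(X)+x(Y)\le x(V)+d(|X|+|Y|)$. Moreover, $|X||Y|\ge 2d(|X|+|Y|)$, so Lemma~\ref{lem:sparse} gives $|(X\times Y)\setminus F|\ge d(|X|+|Y|)$.
\end{proof}

\subsection{Cuts with a small side}\label{sec:small}

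We deal with $|X|\le\ell$; the case $|Y|\le\ell$ is symmetric. The task is to show that any $\ell$ vertices can find heads for all arcs they have to send.

Our certificate lists the arcs at $O(d)$ distinguished vertices explicitly. Every other vertex then has at most $t$ arcs left to send. For these we keep a reserve of about $\ell t$ units of indegree, spread so that no vertex is barred from most of it. Two points make this possible with only $O(d)$ distinguished vertices. First, the reserve may include explicit arcs, since a small set $X$ needs only few of them for itself. Second, the degeneracy order lets us check the spread for whole intervals of vertices at once.

\begin{definition}\label{def:cert}
A \emph{frame} is a triple $(P,Q,t)$ with $P,Q\subseteq V$, $|P|\le11\ell$, $|Q|\le4\ell$, and $t\in\{0,\dots,n\}$. Its \emph{gaps} are the maximal intervals of consecutive vertices outside~$P$. An \emph{out-certificate} for $(x,y)$ with this frame consists of sets
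\[R\subseteq E\subseteq\bigl((P\times V)\cup(V\times Q)\bigr)\setminus F\]
and weights $w_u\in\{0,\dots,\min\{t,\ell\}\}$ for $u\in V$ such that the following hold.
\begin{enumerate}[label=(C\arabic*)]
\item $\deg_E^+(v)\ge y_v$ for $v\in P$, and $y_v-t\le\deg^+_E(v)\le2d$ for $v\notin P$.
\item $\deg_R^+(v)\le t$ for all $v\in V$.
\item $\deg_R^-(u)\le w_u\le x_u-\deg^-_{E\setminus R}(u)$ for all $u\in V$.
\item $w(V)\ge4\ell t$.
\item $\sum_{u\in V}w_u\,|L(u)\cap I|\le\ell t$ for every gap~$I$.
\end{enumerate}
An \emph{in-certificate} is an out-certificate for $(y,x)$ in the digraph obtained by reversing all arcs of~$D$.
\end{definition}

Here $E$ is the set of explicit arcs, $w$ is the reserve, and $R$ is the set of explicit arcs that count toward the reserve.

\begin{lemma}\label{lem:sound}
If $(x,y)$ has an out-certificate, then \eqref{eq:cut} holds whenever $|X|\le\ell$.
\end{lemma}
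\begin{proof}
Fix $X$ with $|X|\le\ell$. For $u\in V$ let $f_u$ be the number of $v\in X$ with $(v,u)\notin F$. For every~$Y$,
\[x(V)-x(Y)+|(X\times Y)\setminus F|=\sum_{u\notin Y}x_u+\sum_{u\in Y}f_u\ge\sum_{u\in V}\min\{x_u,f_u\}.\]
So it suffices to show that the last sum is at least~$y(X)$.

Let $e_u$ and $\rho_u$ be the numbers of arcs from $X$ to $u$ in $E$ and in~$R$, respectively, and put $w'_u:=w_u-\rho_u$. By (C3), we have $0\le w'_u\le\ell$ and
\[x_u\ge(e_u-\rho_u)+w_u=e_u+w_u'.\]
For $v\in X\setminus P$ let $N_v:=\{u\mid (v,u)\notin F\cup E\}$, and let $g_u$ be the number of such $v$ with $u\in N_v$. Then $g_u\le\ell$ and $f_u\ge e_u+g_u$. Since $\min\{a,b\}\ge ab/\ell$ for $0\le a,b\le\ell$, we obtain
\begin{equation}\label{eq:sum}
\sum_{u}\min\{x_u,f_u\}\ge\sum_u e_u+\frac1\ell\sum_u w'_ug_u=\sum_ue_u+\frac1\ell\sum_{v\in X\setminus P}w'(N_v).
\end{equation}

Fix $v\in X\setminus P$. By~\eqref{eq:L}, a vertex $u\notin N_v$ is of one of three kinds: $(v,u)\in E$, or $u\in L(v)$, or $v\in L(u)$. By (C1) and~\eqref{eq:L}, there are at most $3d$ vertices of the first two kinds, and their total weight is at most $3dt\le\ell t$. The vertices of the third kind have total weight at most $\ell t$, by (C5) for the gap containing~$v$. Finally, $\sum_u\rho_u\le\ell t$ by~(C2). With (C4) this gives
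\[w'(N_v)\ge4\ell t-3\ell t=\ell t.\]
By (C1), we also have $\sum_ue_u\ge y(X)-t\,|X\setminus P|$. Hence the right-hand side of~\eqref{eq:sum} is at least~$y(X)$.
\end{proof}

The next lemma is the heart of the framework. The degrees of a sparse solution may be spread over many orders of magnitude, so removing the vertices of largest degree scale by scale would produce too many distinguished vertices. Instead we choose the largest scale at which a reserve exists. The failure at the next scale then provides $P$ and~$Q$.

\begin{lemma}\label{lem:complete}
The demand of every $d$-sparse set has an out-certificate and an in-certificate.
\end{lemma}
\begin{proof}
By symmetry it suffices to construct an out-certificate. Let a $d$-sparse set $S$ realize $(x,y)$. A \emph{$t$-reserve} is a set of exactly $4\ell t$ arcs of $S$ in which all outdegrees are at most $t$ and all indegrees are at most $\min\{t,\ell\}$. The empty set is a $0$-reserve, and a $t$-reserve can exist only if $4\ell t\le\ell n$. Let $t$ be the largest integer for which there is a $t$-reserve, let $S_0$ be one, and put $w_u:=\deg^-_{S_0}(u)$.

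\medskip\noindent\emph{Step 1: There are sets $P_0$ and $Q$ with $|P_0|\le6\ell$ and $|Q|\le4\ell$ such that every $v\notin P_0$ has at most $t$ arcs of $S$ to $V\setminus Q$.}

Put $t':=t+1$, and suppose first that $t'\le\ell$. Let $M\subseteq S$ be inclusion-wise maximal such that all its in- and outdegrees are at most~$t'$. As there is no $t'$-reserve, $|M|<4\ell t'$. Let $P_0$ contain the vertices of outdegree $t'$ in~$M$, and let $Q$ contain those of indegree $t'$ in~$M$. Both sets have fewer than $4\ell$ elements. By maximality, every arc of $S$ from $v\notin P_0$ to $V\setminus Q$ belongs to~$M$, so $v$ has at most $t$ such arcs.

Now suppose that $t'>\ell$. Put $Q:=\emptyset$ and $P_0:=\{v\mid y_v\ge t'\}$. Assume for a contradiction that $|P_0|\ge6\ell$. Choose $6\ell$ vertices of $P_0$ and $t'$ outgoing arcs of $S$ at each of them. Call the set of these $6\ell t'$ arcs~$M$, and let $Z$ be the set of vertices whose indegree in $M$ exceeds~$\ell$. By Lemma~\ref{lem:sparse}, at most $d(6\ell+|Z|)$ arcs of $M$ end in~$Z$. Hence $4d|Z|\le d(6\ell+|Z|)$, that is, $|Z|\le2\ell$. So at most $8d\ell=2\ell^2<2\ell t'$ arcs of $M$ end in~$Z$. More than $4\ell t'$ arcs remain, and any $4\ell t'$ of them form a $t'$-reserve. This contradicts the choice of~$t$.

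\medskip\noindent\emph{Step 2: Vertices with many arcs to $Q$.}
Let $P_1$ be the set of vertices with more than $2d$ arcs of $S$ to~$Q$. Lemma~\ref{lem:sparse} gives $2d|P_1|\le d(|P_1|+|Q|)$, so $|P_1|\le4\ell$.

\medskip\noindent\emph{Step 3: The gaps.}
Define the \emph{load} of $v$ as $\sum_{u:\,v\in L(u)}w_u$. By~\eqref{eq:L}, the total load is at most $4\ell td$. Scan the vertices $1,\dots,n$ and add up their loads. Whenever the sum exceeds~$\ell t$, put the current vertex into a set $P_2$ and reset the sum to zero. Then $|P_2|\le4d=\ell$ (if $t=0$, then $P_2=\emptyset$), and every interval avoiding $P_2$ has load at most~$\ell t$.

\medskip
Now let $P:=P_0\cup P_1\cup P_2$, so that $|P|\le11\ell$. Let $E$ consist of all arcs of $S$ with tail in $P$ or head in~$Q$, and put $R:=E\cap S_0$. Condition (C1) holds by Steps~1 and~2. Conditions (C2) and (C4) hold because $S_0$ is a $t$-reserve. Condition (C3) holds because $R\subseteq S_0$ and because $S_0$ and $E\setminus R$ are disjoint subsets of~$S$. Condition (C5) holds by Step~3.
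\end{proof}

\subsection{The number problem}\label{sec:number}

We now express \eqref{eq:one} and both certificates in a problem that no longer refers to a digraph.

\problemdef{Numbers Only Selection}
{Finite sets $O_1,\dots,O_n$ of \emph{options} and a vector $b\in\mathbb Z^q$. Each option $o$ carries a pair $\deg(o)\in\{0,\dots,n-1\}^2$ and a vector $a(o)\in\{-n^2,\dots,n^2\}^q$.}
{Is there a \emph{feasible selection}, that is, a choice of $o_v\in O_v$ for each $v$ such that $\sum_v a(o_v)\le b$ in every coordinate?}

\begin{theorem}\label{thm:framework}
Given $D$ and~$d$, one can compute in $n^{O(d)}$ time a family of instances of \textsc{Numbers Only Selection}, each with $q\in O(d)$, that has the following properties.
\begin{enumerate}[label=(\roman*)]
\item From any feasible selection of any instance, one can compute in polynomial time a set $S\subseteq V^2\setminus F$ with $\deg_{D+S}(v)=\deg(o_v)$ for all~$v$.
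\item For every $d$-sparse set $S$, some instance has a feasible selection with $\deg(o_v)=\deg_{D+S}(v)$ for all~$v$.
\end{enumerate}
\end{theorem}
\begin{proof}
We create one instance for each choice of a frame for an out-certificate and a frame for an in-certificate. There are $n^{O(d)}$ such choices. We describe how the out-certificate with frame $(P,Q,t)$ is encoded; the in-certificate is encoded in the same way, independently of it.

Give each pair $(v,u)\in((P\times V)\cup(V\times Q))\setminus F$ an \emph{owner}, namely $u$ if $v\in P$, and $v$ otherwise. A vertex owns at most $15\ell$ pairs. An option of a vertex $z$ specifies
\begin{itemize}
\item nonnegative integers $x_z,y_z$, where $\deg(o):=\deg_D(z)+(x_z,y_z)$ must lie in $\{0,\dots,n-1\}^2$,
\item for each of the two certificates, the weight $w_z$, and
\item for each of the two certificates and each pair owned by~$z$, whether the pair is in $R$, in $E\setminus R$, or outside~$E$.
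\end{itemize}
This gives $n^{O(1)}2^{O(d)}$ options per vertex.

If $z\notin P$, then $z$ owns all arcs of $E$ that leave it. So (C1) and (C2) for $z$ depend only on the option of~$z$. If $z\notin Q$, then $z$ owns all arcs of $E$ that enter it, and the same is true of~(C3). We discard all options that violate one of these conditions.

The remaining conditions are (C1) and (C2) for the vertices of~$P$, both inequalities of (C3) for the vertices of~$Q$, condition (C4), and (C5) for at most $|P|+1$ gaps. We add the same conditions for the in-certificate, inequality~\eqref{eq:one}, and the two inequalities that express $x(V)=y(V)$. These are $O(d)$ inequalities. Each can be written so that its right-hand side depends only on the frames, and its left-hand side is a sum with one term per vertex, determined by the option of that vertex. For example, (C1) for $v\in P$ reads $y_v-\sum_z[(v,z)\in E]\le0$. All terms have absolute value at most~$n^2$. They define the vectors $a(o)$, and the right-hand sides define~$b$.

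Thus the feasible selections correspond exactly to the balanced demands with~\eqref{eq:one} (and resulting degrees below~$n$) together with two certificates having the given frames. Such a demand satisfies all inequalities~\eqref{eq:cut}. For $|X|\le\ell$ and for $|Y|\le\ell$ this is Lemma~\ref{lem:sound}, applied to $D$ and to its reverse. In all other cases it is Lemma~\ref{lem:large}. Now Lemma~\ref{lem:cut} gives~(i). Lemmas~\ref{lem:large} and~\ref{lem:complete} give~(ii).
\end{proof}

\begin{lemma}\label{lem:dp}
Given an integer cost for each option, a feasible selection of minimum total cost can be found, if there is one, in $n^{O(q)}$ times a polynomial in the input size.
\end{lemma}
\begin{proof}
For each $v$ and each $c\in\{-n^3,\dots,n^3\}^q$, let $T[v,c]$ be the least cost of choosing options for $1,\dots,v$ whose vectors sum to~$c$. We have $T[v,c]=\min_{o\in O_v}\bigl(T[v-1,c-a(o)]+\mathrm{cost}(o)\bigr)$, starting from $T[0,0]=0$ and treating undefined entries as~$\infty$. The answer is the least value $T[n,c]$ with $c\le b$.
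\end{proof}

\section{Applications}

It remains to add the constraints $\tau$ and $\Pi$ to the number problem. We do this for each of the three problems in turn.

\subsection{Digraph Degree Constraint Completion}\label{sec:ddcc}

\problemdef{Digraph Degree Constraint Completion (\DDCC)}
{A digraph $D=(V,A)$, an integer $s$, and lists $\tau(v)\subseteq\{0,\dots,r\}^2$ for $v\in V$.}
{Is there a set $S$ of at most $s$ new arcs with $\deg_{D+S}(v)\in\tau(v)$ for all $v\in V$?}

We may assume $r<n$. We solve a weighted version in which each pair in $\tau(v)$ has an integer cost. A set $S$ is \emph{admissible} if it satisfies all lists, and its cost is the sum of the costs of the pairs $\deg_{D+S}(v)$. Taking the increase of the indegree as the cost of a pair makes the cost of $S$ equal to~$|S|$. The running time below omits a factor polynomial in the bit length of the costs.

\begin{theorem}\label{thm:main}
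There is an $n^{O(d)}$-time algorithm that either returns an admissible set whose cost is at most that of every $d$-sparse admissible set, or correctly reports that no $d$-sparse admissible set exists. In particular, \DDCC{} is solvable in polynomial time on any class of instances in which the yes-instances have solutions $S$ with $D+S$ of bounded degeneracy.
\end{theorem}
\begin{proof}
In each instance from Theorem~\ref{thm:framework}, delete the options $o\in O_v$ with $\deg(o)\notin\tau(v)$, and give each remaining option the cost of $\deg(o)$. By Lemma~\ref{lem:dp}, we find a cheapest feasible selection over all instances. Property~(i) turns it into an admissible set of the same cost. By property~(ii), every $d$-sparse admissible set is represented by a feasible selection of the same cost.
\end{proof}

In many cases the input alone forces all solutions to be sparse. We combine this with the kernelization of Bredereck et al.~\cite[Section~4.1]{BFK}. In polynomial time, it either decides a \DDCC{} instance or returns an equivalent one in which the digraph is an induced subdigraph of $D$ with $O(r^5)$ vertices, the list entries are at most~$r$, and the budget is at most $\min\{s,2r^2\}$. Exhaustive search in that kernel takes $2^{O(r^2\log r)}$ or $(s+\Delta_D)^{O(s)}$ time.

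\begin{corollary}\label{cor}
Let $\delta$ be the degeneracy of $D$ and let $\Delta_D$ be its maximum in- or outdegree. \DDCC{} can be solved in each of the following running times:
\begin{enumerate}[label=(\alph*)]
\item $n^{O(h)}$, if at most $h\ge1$ vertices have a list containing a number larger than~$h$;
\item $n^{O(\sqrt{m+s})}$;
\item $2^{O(r\log r)}+n^{O(1)}$;
\item $(s+\Delta_D)^{O(\delta+\sqrt s)}+n^{O(1)}$.
\end{enumerate}
\end{corollary}
\begin{proof}
We bound the degeneracy of $D+S$ for every solution $S$ and apply Theorem~\ref{thm:main}.

For (a), every subgraph has at most $h$ vertices or contains a vertex with at most $2h$ neighbors, so the degeneracy is at most~$2h$. For (b), a graph with $m+s$ edges has degeneracy at most $\sqrt{2(m+s)}$. For (c), we first compute the kernel. Its solutions yield degeneracy at most~$2r$.

For (d), we delete all list entries larger than $\Delta_D+s$ and then compute the kernel, which has $O((s+\Delta_D)^5)$ vertices. After inserting at most $s$ arcs, any $N$ of its vertices span at most $\delta N+\min\{s,N^2\}\le(\delta+\sqrt s)N$ edges of the underlying graph. Hence the degeneracy is at most $2(\delta+\sqrt s)$.
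\end{proof}

We turn to lower bounds. In \textsc{General Factor}, one is given a graph with a set $K(v)$ of integers at each vertex and asks for a spanning subgraph in which each $v$ has a degree from~$K(v)$. On bipartite graphs with sides $U$ and~$W$, this problem is W[1]-hard for the parameter~$|W|$~\cite{GKSSY}.

\begin{theorem}\label{thm:w1}
\DDCC{} is W[1]-hard for the parameter~$d$, even on instances in which every admissible set is $d$-sparse.
\end{theorem}
\begin{proof}
Given such a bipartite graph~$G$, let $D$ have an arc $(w,u)$ for all $w\in W$ and $u\in U$ that are not adjacent in~$G$. Put $s:=|U||W|$ and
\[\tau(w):=\{(0,\deg_D^+(w)+i)\mid i\in K(w)\},\qquad\tau(u):=\{(\deg^-_D(u)+i,0)\mid i\in K(u)\}.\]
Every inserted arc has to go from $W$ to~$U$, and therefore along an edge of~$G$. So the admissible sets correspond to the general factors of~$G$. All arcs of $D+S$ meet~$W$, so we can take $d:=|W|+1$.
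\end{proof}

Apply the same construction to the incidence graph of an \textsc{Exact Cover by 3-Sets} instance, with $K=\{0,3\}$ for the sets and $K=\{1\}$ for the elements. Then every solution is a forest of stars, which proves the claim from the introduction that sparsity of $S$ alone does not help.

The next proof uses the grouping technique of Lokshtanov, Marx, and Saurabh~\cite{LMS}. It forces a solution to form a clique on an independent set, as in the hardness proofs of~\cite{HNNS}.

\begin{theorem}\label{thm:eth}
Unless ETH fails, \DDCC{} can be solved neither in $2^{o(r\log r)}n^{O(1)}$ time nor in $(s+\Delta_D)^{o(\delta+\sqrt s)}n^{O(1)}$ time. Nor can it be solved in $n^{o(d)}$ time on instances in which every admissible set is $d$-sparse.
\end{theorem}
\begin{proof}
Let $G$ have $N$ vertices and maximum degree four, with $N$ large. Put $g:=\lceil(\log_2N)/4\rceil$ and split the vertices into $\kappa:=\lceil N/g\rceil$ groups of size at most~$g$. Define a graph $H$ with one vertex for each group and each proper 3-coloring of that group. Two vertices of $H$ are adjacent if they belong to the same group, or if together they give both ends of some edge of $G$ the same color. Then $G$ is 3-colorable if and only if $H$ has an independent set of size~$\kappa$. Since $3^g\le3N^{0.4}$, the maximum degree of $H$ is at most $(4g+1)3^g\le\kappa$, and $H$ has at most $\kappa^2$ vertices.

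Obtain $D$ from $H$ by replacing each edge with two opposite arcs and adding an isolated vertex~$z$. Put $s:=\kappa(\kappa+1)$, $\tau(z):=\{(\kappa,\kappa)\}$, and $\tau(v):=\{\deg_D(v),\deg_D(v)+(\kappa,\kappa)\}$ for $v\ne z$.

Given an independent set of size~$\kappa$, we obtain a solution by inserting all arcs among its vertices and~$z$. Conversely, let $S$ be a solution and let $W\ni z$ be the set of vertices it touches. Each of them sends exactly $\kappa$ new arcs, all to other vertices of~$W$. Hence $|W|\ge\kappa+1$, and $|S|\le s$ gives $|W|\le\kappa+1$. So $S$ contains all arcs within~$W$, and $W\setminus\{z\}$ is an independent set of size $\kappa$ in~$H$.

The instance has $n\le\kappa^2+1$, $r\le2\kappa$, $\delta\le\Delta_D\le\kappa$, and $\sqrt s\le\kappa+1$. Every admissible set is $(4\kappa+1)$-sparse. Each of the three running times would thus decide 3-colorability in time $2^{o(\kappa\log\kappa)}=2^{o(N)}$.
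\end{proof}

\subsection{Digraph Degree Sequence Completion}\label{sec:ddsc}

\problemdef{Digraph Degree Sequence Completion (\DDSC)}
{A digraph $D=(V,A)$ and a multiset $\sigma=\{\sigma_1,\dots,\sigma_n\}$ of pairs of integers.}
{Is there a set $S$ of new arcs such that $D+S$ has degree sequence~$\sigma$?}

Here the options have to be matched to the entries of~$\sigma$, subject to the $O(d)$ constraints. We use the standard determinant technique for matchings of exact weight~\cite{MVV}.

\begin{theorem}\label{thm:ddsc}
There is a randomized $n^{O(d)}$-time algorithm for \DDSC{} that rejects every no-instance and accepts with probability at least $1/2$ whenever there is a $d$-sparse solution.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:framework}, it suffices to test each instance of the family for a feasible selection whose degrees form~$\sigma$. Add $n^2$ to all entries of the vectors $a(o)$ and $n^3$ to all entries of~$b$, so that $a(o)\in\{0,\dots,2n^2\}^q$. Take indeterminates $\xi_1,\dots,\xi_q$ and $\alpha_{v,j,o}$ over a prime field of order between $2n^3$ and~$4n^3$. Define an $n\times n$ matrix $M$ by
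\[M_{v,j}:=\sum_{o\in O_v,\ \deg(o)=\sigma_j}\alpha_{v,j,o}\,\xi^{a(o)},\qquad\text{where }\xi^{c}:=\xi_1^{c_1}\cdots\xi_q^{c_q}.\]
The terms of $\det M$ correspond to the pairs consisting of a permutation $\pi$ and a selection with $\deg(o_v)=\sigma_{\pi(v)}$ for all~$v$. Distinct pairs give distinct monomials in the~$\alpha_{v,j,o}$. Hence the desired selection exists if and only if, for some $c\le b$, the coefficient of $\xi^c$ is a nonzero polynomial in the~$\alpha_{v,j,o}$.

Such a polynomial has degree~$n$. After substituting independent random field elements for the~$\alpha_{v,j,o}$, it is nonzero with probability at least~$1/2$~\cite{Sch}. The resulting determinant has degree at most $2n^3$ in each~$\xi_i$. We compute all its coefficients by evaluating it on a grid of $(2n^3+1)^q=n^{O(d)}$ points and interpolating. We accept if the coefficient of some $\xi^c$ with $c\le b$ is nonzero.
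\end{proof}

\subsection{Degree Anonymity}\label{sec:dda}

\problemdef{Digraph Degree Anonymity (\DA)}
{A digraph $D=(V,A)$ and positive integers $k$ and $s$.}
{Is there a set $S$ of at most $s$ new arcs such that each degree occurring in $D+S$ occurs at least $k$ times?}

\begin{theorem}\label{thm:dda}
There is an $n^{O(d+p)}$-time algorithm for \DA{} that rejects every no-instance and finds a solution whenever there is a $d$-sparse solution $S$ such that $D+S$ has at most $p$ distinct degrees.
\end{theorem}
\begin{proof}
Try all $n^{O(p)}$ sets $T$ of at most $p$ degrees, and all instances from Theorem~\ref{thm:framework}. Keep only the options with $\deg(o)\in T$. For each element of~$T$, add the linear constraint that it is selected at least $k$ times. Let the cost of an option be the increase of the indegree, apply Lemma~\ref{lem:dp}, and accept if some feasible selection costs at most~$s$. Correctness follows from properties (i) and~(ii).
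\end{proof}

If $D+S$ has $h$-index $h\ge1$, then we can take $d=2h+1$ and $p=(h+1)^2+h$. So \DA{} is polynomial-time solvable when some solution yields a digraph of bounded $h$-index.

\section{Conclusion}

Vertices of large degree are not by themselves an obstacle to degree completion in digraphs. As long as some solution keeps the digraph sparse, the interaction between the input digraph and the new arcs is captured by $O(d)$ linear inequalities. For \DDCC{} this yields algorithms whose exponents are optimal under ETH.

Several questions remain. The algorithm for \DDSC{} is randomized, and we do not know whether \DA{} is polynomial-time solvable for bounded $d$ alone. An undirected version of Theorem~\ref{thm:framework} would have to handle the parity conditions of $f$-factors, which have no counterpart in Lemma~\ref{lem:cut}. Finally, it would be interesting to know whether bounded degeneracy can be weakened to the absence of a fixed biclique in $D+S$.

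\end{document}
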